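\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introproposition}[introtheorem]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\cC{\mathcal C}
\newcommand\eps{\varepsilon}
\newcommand\tO{\widetilde O}
\newcommand\ta{\tilde\alpha}
\newcommand\tb{\tilde\beta}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\mult{mult}

\begin{document}

\title{Seshadri constants on abelian surfaces\\ in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schmidt showed that the Seshadri constant of a nef line bundle on a complex abelian surface can be computed from the intersection matrix. The search involved can be doubly exponential in the size of the input. We give a deterministic algorithm whose running time is linear, up to logarithmic factors, in the number of digits of the input and of the answer, uniformly over all abelian surfaces. It also returns the exact class and multiplicity of every Seshadri curve, submaximal or not, and of every other submaximal curve. Comparing the Seshadri constant with a rational number, and computing Zariski decompositions on the blow-up at a point, take quasi-linear time in the input alone. Examples show that the length of the answer cannot be dropped from the main bound, even on a fixed surface.
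\end{abstract}

\section*{Introduction}

Let $A$ be an abelian surface of Picard number $\rho$ and let $L\not\equiv 0$ be a nef line bundle on $A$. Its \emph{Seshadri constant} is the same at all points, and equals
\[
\eps(L)=\inf\Big\{\frac{L\cdot C}{\mult_0C}\ \Big|\ C \text{ irreducible curve through } 0\Big\}\le\sqrt{L^2}.
\]
An irreducible curve attaining the infimum is a \emph{Seshadri curve} of $L$. An irreducible curve through $0$ is \emph{submaximal} for $L$ if its quotient is less than $\sqrt{L^2}$, and \emph{weakly submaximal} if its quotient is at most $\sqrt{L^2}$. Every Seshadri curve is weakly submaximal.

Bauer and Szemberg \cite{BSz} proved that $\eps(L)$ is rational. For $\rho=1$, Bauer \cite{Bauer} expressed it through the fundamental solution $(\ell,k)$ of the Pell equation $\ell^2-L^2k^2=1$. Bauer and Schmidt \cite{BS} found an algorithm for principally polarized surfaces with real multiplication. Schmidt \cite[Thm.~1]{Schmidt} then gave an algorithm that computes $\eps(L)$ and the submaximal Seshadri curves on every abelian surface.

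Schmidt's algorithm runs through the classes in a box in $\NS(A)$ and solves a Pell equation for each candidate. If $\rho\ge2$, $L$ is primitive and $L^2$ is not a square, the box constructed in \cite[Sect.~3.2]{Schmidt} contains $kL$. The number $k$ can be doubly exponential in the number of digits of the input. The algorithm also leaves two things about the curves open. It determines the class and multiplicity of a submaximal Seshadri curve only up to a common factor $2$, and it does not find the Seshadri curves when $\eps(L)=\sqrt{L^2}$.

We settle both points and obtain a running time that is optimal up to logarithmic factors. The input consists of the intersection matrix of a basis of $\NS(A)$ and the coordinates of $L$. The \emph{size} of a collection of rational numbers is their total number of binary digits. We write $\tO(s)$ for $O(s\log^c(s+2))$, where $c$ and the implied constant are absolute.

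\begin{introtheorem}\label{thm:main}
There is a deterministic algorithm that, for any nef line bundle $L\not\equiv0$ on any abelian surface, computes $\eps(L)$ and the numerical class and the multiplicity at $0$ of every weakly submaximal curve. It uses
\[
\tO(n+h)
\]
bit operations, where $n$ is the size of the input and $h$ is the size of the denominator of $\eps(L)$. In all cases this is at most $\tO(n+\sqrt{L^2})$.
\end{introtheorem}

Up to logarithmic factors, this is the time needed to read the input and write down $\eps(L)$. The assertion about curves rests on the following geometric result. By \cite[Prop.~1.3]{BS}, the class and multiplicity of a submaximal curve are either $(P,m)$ or $(2P,2m)$, where $P^2=m^2-1$.

\begin{introtheorem}\label{thm:curves}
\begin{itemize}
\item[(i)] The second alternative occurs if and only if $P\in2\NS(A)$.
\item[(ii)] Let $L$ be ample and primitive with $\eps(L)=\sqrt{L^2}=s$. Then the Seshadri curves of $L$ are the components of the members of a pencil of divisors of class $2L$ and multiplicity $2s$ at $0$. Exactly three members are twice a divisor, and the reducible members are determined numerically by the lattice $\NS(A)$, as described in Prop.~\ref{prop:maximal}.
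\end{itemize}
\end{introtheorem}

The term $h$ disappears if one does not ask for the exact fraction. Let $X$ be the blow-up of $A$ at $0$.

\begin{introtheorem}\label{thm:zariski}
Given the intersection matrix, an ample class $L$ on $A$ and a class $D\in\NS(X)$, of total size $n$, one can decide with $\tO(n)$ bit operations whether $D$ is pseudoeffective and, if so, compute its Zariski decomposition. In particular, the inequality $\eps(L)\ge t$ can be decided in quasi-linear time for rational $t$. The first $N$ binary digits of $\eps(L)$ can be computed with $\tO(n+N)$ bit operations.
\end{introtheorem}

In Thm.~\ref{thm:main}, on the other hand, the term $h$ is needed, and the worst case bound is attained.

\begin{introproposition}\label{prop:size}
There is a constant $c>0$ such that:
\begin{itemize}
\item[(i)] For each $\rho\in\{1,2,3,4\}$ there are polarized abelian surfaces $(A,L)$ of Picard number $\rho$ with $L^2$ arbitrarily large, $n=O(\log L^2)$ and $h\ge c\sqrt{L^2}$.
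\item[(ii)] There is one abelian surface carrying ample classes $L$ with $L^2$ arbitrarily large, $n=O(\log L^2)$ and $h\ge c(\log L^2)^2$.
\end{itemize}
\end{introproposition}

By (ii), the multiplicities of Seshadri curves on a fixed surface need not be bounded by a polynomial in $L^2$. We do not know whether, on a fixed surface, $h$ is always bounded by a polynomial in $n$. By Thm.~\ref{thm:main} this is equivalent to the fraction $\eps(L)$ being computable in polynomial time on that surface.

The starting point is the observation that Schmidt's Pell bounds and elliptic curves all come from vectors of square $-1$ in $\NS(X)$. Computing $\eps(L)$ thus means finding the first hyperplane orthogonal to such a vector that is met by a given ray. Related problems are solved by Vinberg's algorithm, by Allcock's faster alternative to it \cite{Allcock}, and by Shimada's enumeration of all roots separating two vectors \cite[Sect.~3]{Shimada}. We avoid enumeration by following the ray with a family of Euclidean norms, as in the geodesic continued fractions of Lagarias \cite{Lagarias}. We halve the length of the ray and the precision together, an idea taken from the fast Euclidean algorithm of Lehmer, Knuth and Sch\"onhage \cite{Schoenhage}. For $\rho=1$, the computation of $\eps(L)$ amounts to solving a Pell equation, where the continued fraction method is classical (see \cite{Lenstra}).

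Sect.~\ref{sec:lattice} treats the lattice problem and Sect.~\ref{sec:curves} proves Thm.~\ref{thm:curves}. The algorithms are assembled in Sect.~\ref{sec:algo}, and Sect.~\ref{sec:size} contains the examples. All varieties are complex.

\section{Properties of roots in hyperbolic lattices}\label{sec:lattice}

In this section $\Lambda$ is an integral lattice of signature $(1,d-1)$ with $2\le d\le5$, and $\cC$ is one of the two closed convex cones that make up $\{x\in\Lambda_\R\mid x^2\ge0\}$. A \emph{root} is a vector $r\in\Lambda$ with $r^2=-1$. It \emph{separates} $x$ from $y$ if $r\cdot x>0>r\cdot y$. Our aim is the following result.

\begin{theorem}\label{thm:ray}
Given a Gram matrix of $\Lambda$ and rational vectors $x,y\in\cC\setminus\{0\}$ with $x^2>0$, of total size $n$, one can decide with $\tO(n)$ bit operations whether some root separates $x$ from $y$. If so, one can find within the same bound a separating root, of size $O(n)$, that attains
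\[
\tau=\min\Big\{\frac{r\cdot x}{-r\cdot y}\ \Big|\ r \text{ is a root separating } x \text{ from } y\Big\}.
\]
\end{theorem}

Arithmetic operations, extended greatest common divisors and integer square roots on numbers of size $s$ cost $\tO(s)$ bit operations \cite{BZ}. So does linear algebra in bounded dimension. Eisenbrand and Rote showed the same for basis reduction and for finding shortest vectors in fixed dimension. We use their result in the following form.

\begin{proposition}[\cite{ER}]\label{prop:ER}
There is a constant $\kappa\ge1$ with the following property. For a positive definite rational quadratic form $Q$ of size $s$ in $e\le5$ variables, one can compute with $\tO(s)$ bit operations a basis $b_1,\dots,b_e$ of $\Z^e$, of size $O(s)$, with $\prod_i Q(b_i)\le\kappa^2\det Q$.
\end{proposition}

We call such a basis \emph{reduced}. By Cramer's rule and Hadamard's inequality it satisfies
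\begin{equation}\label{eq:reduced}
|c_i|\sqrt{Q(b_i)}\le\kappa\sqrt{Q(v)}\qquad\text{for all } v=\textstyle\sum_j c_jb_j\in\R^e .
\end{equation}
This inequality persists if basis vectors are omitted or rescaled.

\subsection{Norms and short roots}

\begin{definition}
A pair $(\alpha,\beta)$ of linear forms on $\Lambda_\R$ is \emph{admissible} if the quadratic form $R(v)=-v^2-2\alpha(v)\beta(v)$ is positive semidefinite. We then put
\[
\|v\|^2=(\alpha(v)-\beta(v))^2-v^2=\alpha(v)^2+\beta(v)^2+R(v).
\]
\end{definition}

For a root $r$, admissibility gives
\begin{equation}\label{eq:root}
\alpha(r)\beta(r)\le\tfrac12,\qquad \|r\|^2=(\alpha(r)-\beta(r))^2+1 .
\end{equation}

\begin{lemma}\label{lem:norm}
\begin{itemize}
\item[(i)] For $x,y$ as in Thm.~\ref{thm:ray}, the forms $\alpha(v)=v\cdot x$ and $\beta(v)=-(v\cdot y)/(x\cdot y)$ are an admissible pair.
\item[(ii)] For every admissible pair, $\|\cdot\|$ is a Euclidean norm, $|\alpha(v)|,|\beta(v)|\le\|v\|$, and $|v\cdot w|\le\|v\|\,\|w\|$. Lattice vectors of norm less than $1$ are isotropic and pairwise proportional.
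\item[(iii)] If $(\alpha,\beta)$ is admissible and $\lambda>0$, then $(\lambda\alpha,\lambda^{-1}\beta)$ is admissible. The two norms differ by a factor of at most $\max(\lambda,\lambda^{-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $x\cdot y>0$ and must show $2(v\cdot x)(v\cdot y)\ge v^2(x\cdot y)$. Both sides are bilinear in $x,y$, and $\cC$ is generated by its isotropic vectors. It is therefore enough to check this inequality for isotropic $x,y\in\cC$. It is clear if they are proportional. Otherwise write $v=ax+by+w$ with $w$ orthogonal to $x$ and $y$. The left side minus the right side is then $-w^2(x\cdot y)\ge0$.

(ii) Polarizing the definition of $R$ gives $-v\cdot w=\alpha(v)\beta(w)+\beta(v)\alpha(w)+R(v,w)$. Hence $|v\cdot w|\le\|v\|\,\|w\|$ by the Cauchy--Schwarz inequality. Since $\Lambda$ is non-degenerate, $\|v\|=0$ forces $v=0$. Two lattice vectors of norm less than $1$ span a totally isotropic subspace, because their products are integers. Such a subspace has dimension at most one.

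(iii) The form $R$ is unchanged.
\end{proof}

We will work with sublattices and with approximations to $\alpha$ and $\beta$.

\begin{definition}
Let $(\alpha,\beta)$ be admissible, let $M\subset\Lambda$ be a sublattice of any rank, and let $0\le\eta\le2^{-5}$. A \emph{model of accuracy $\eta$} for $(M,\alpha,\beta)$ consists of the exact Gram matrix of a basis of $M$, together with the values on this basis of rational linear forms $\ta,\tb$ such that
\[
|\ta(v)-\alpha(v)|\le\eta\|v\|,\qquad|\tb(v)-\beta(v)|\le\eta\|v\|\qquad\text{for all } v\in M_\R .
\]
\end{definition}

A model does not record the embedding of $M$ in $\Lambda$, so it can be much smaller than the original input. It provides the rational form $Q(v)=(\ta(v)-\tb(v))^2-v^2$. Since $|Q(v)-\|v\|^2|\le2\eta(4+2\eta)\|v\|^2\le\frac12\|v\|^2$, we have
\begin{equation}\label{eq:compare}
\tfrac12\|v\|\le\sqrt{Q(v)}\le2\|v\|\qquad\text{for all } v\in M_\R .
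\end{equation}

The number of roots of bounded norm is not uniformly bounded, but these roots have a short description. A \emph{progression} is a set of the form $r+\Z u$ that consists of roots, where $u=0$ is allowed.

\begin{lemma}\label{lem:local}
Fix a constant $K$. From a model of size $s$ one can compute with $\tO(s)$ bit operations a bounded number of progressions in $M$, of size $O(s)$, that contain all roots $r\in M$ with $\|r\|\le K$.
\end{lemma}

\begin{proof}
Compute a reduced basis $b_1,\dots,b_e$ for $Q$, ordered by increasing $Q(b_i)$. By Lemma~\ref{lem:norm}(ii) and \eqref{eq:compare} we have $Q(b_i)\ge\frac14$ for $i\ge2$. If $r=\sum c_ib_i$ has norm at most $K$, then \eqref{eq:reduced} gives $|c_i|\le4\kappa K$ for $i\ge2$. For each choice of $c_2,\dots,c_e$ in this range, $r^2=-1$ is an equation of degree at most two in $c_1$. Either it has at most two integer solutions, or every integer is a solution.
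\end{proof}

\subsection{Finding separating roots by recursion}

Fix a power of two $N_0\ge4$ with $2^{N_0}\ge10\kappa$.

\begin{proposition}\label{prop:recursion}
There is a procedure that takes a power of two $N\ge N_0$ and a model for $(M,\alpha,\beta)$ of size $s$ and accuracy $2^{-4N}$, uses $\tO(s+N)$ bit operations, and answers yes or no in such a way that:
\begin{itemize}
\item[(a)] if $M$ contains a root $r$ with $\alpha(r),\beta(r)\ge2^{-N}$, then the answer is yes;
\item[(b)] if the answer is yes, then $M$ contains a root $r$ with $\alpha(r),\beta(r)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: shrinking the lattice.} Compute a reduced basis for $Q$. Omit all $b_i$ with $\sqrt{Q(b_i)}>2^{2N}$. By Lemma~\ref{lem:norm}(ii), at most one $b_i$ has $\sqrt{Q(b_i)}<2^{-2N}$. If there is one, replace it by the multiple $2^jb_i$ with $2^{-2N}\le\sqrt{Q(2^jb_i)}<2^{1-2N}$. Let $M'\subset M$ be the span of the resulting vectors.

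We claim that under the hypothesis of (a) the lattice $M'$ contains a root $r'$ with
\begin{equation}\label{eq:slack}
\alpha(r'),\ \beta(r')\ge2^{-N-1}.
\end{equation}
Indeed, let $r$ be as in (a). By \eqref{eq:root} we have $\alpha(r),\beta(r)\le2^{N-1}$ and $\|r\|\le2^N$. By \eqref{eq:reduced} and \eqref{eq:compare}, the coefficient in $r$ of an omitted vector has absolute value at most $\kappa2^{1-N}<1$, so it vanishes. If no vector was replaced, take $r'=r$. If $b_i$ was replaced, then $\|b_i\|<2^{1-2N}$, so $b_i^2=0$ and $r\cdot b_i=0$ by Lemma~\ref{lem:norm}(ii). Hence $r'=r-cb_i$ is a root for every integer $c$, and it lies in $M'$ for some $0\le c<2^j$. As $\|cb_i\|\le2^{2-2N}\le2^{-N-1}$, the claim follows. If $M'=0$, we answer no.

\emph{Step 2: rounding.} Denote the basis of $M'$ again by $(b_i)$. Its vectors have norm at most $2^{2N+1}$. So the integers $b_i\cdot b_j$ and the values $\ta(b_i),\tb(b_i)$ are at most $2^{O(N)}$ in absolute value. For $v=\sum c_ib_i$, inequality \eqref{eq:reduced} gives
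\[
\textstyle\sum_i|c_i|\le10\kappa\,2^{2N}\|v\|\le2^{3N}\|v\|.
\]
Rounding $\ta(b_i)$ and $\tb(b_i)$ to multiples of $2^{-7N}$ therefore gives a model for $(M',\alpha,\beta)$ of accuracy $2^{1-4N}$ and of size $O(N)$, whatever $s$ was. From now on we use this model.

\emph{Step 3: testing short roots.} Put $B=2$ if $N>N_0$, and $B=2^{N_0}$ if $N=N_0$. Apply Lemma~\ref{lem:local} with $K=2B$. Answer yes if one of the progressions contains a root $v$ with
\begin{equation}\label{eq:test}
\ta(v),\ \tb(v)\in[2^{-N-2},\,2B].
\end{equation}
On each progression these are four linear inequalities in one integer variable.

A root satisfying \eqref{eq:test} has $Q(v)\le4B^2+1$, hence $\|v\|\le5B$. On vectors of norm at most $5B$ the errors in $\ta,\tb$ are at most $10B\cdot2^{-4N}<2^{-N-2}$. So $\alpha(v),\beta(v)>0$, as (b) requires. Conversely, a root satisfying \eqref{eq:slack} and $\alpha(r'),\beta(r')\le B$ has norm at most $2B$, and it passes the test.

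\emph{Step 4: recursion.} Suppose that Step 3 found no root. If $N=N_0$, answer no. This is consistent with (a), because \eqref{eq:root} and \eqref{eq:slack} imply $\alpha(r'),\beta(r')\le2^N=B$.

If $N>N_0$, put $\lambda=2^{N/2+1}$. Call the procedure with parameter $N/2$ for
\[
(M',\lambda^{-1}\alpha,\lambda\beta)\qquad\text{and}\qquad(M',\lambda\alpha,\lambda^{-1}\beta),
\]
rescaling $\ta,\tb$ accordingly, and answer yes if and only if one of the calls does. By Lemma~\ref{lem:norm}(iii) the rescaled models have accuracy $\lambda^22^{1-4N}=2^{3-3N}\le2^{-4(N/2)}$, as required. Property (b) follows by induction. For (a), the root $r'$ has $\alpha(r')>2$ or $\beta(r')>2$, since it was not found in Step 3. In the first case $\lambda^{-1}\alpha(r')$ and $\lambda\beta(r')$ are both at least $2^{-N/2}$, so the first call answers yes. In the second case the second call does.

The initial call costs $\tO(s+N)$, not counting its subcalls. At depth $i\ge1$ there are at most $2^i$ calls, each on a model of size $O(N/2^i)$. Each of the at most $\log_2N$ levels thus costs $\tO(N)$.
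\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:ray}]
After clearing denominators we may assume $x,y\in\Lambda$. Take $\alpha,\beta$ as in Lemma~\ref{lem:norm}(i). They give a model of accuracy $0$ for $M=\Lambda$. Let $N\ge N_0$ be the least power of two with $2^N\ge x\cdot y$, so $N=O(n)$. A root separates $x$ from $y$ if and only if $\alpha(r),\beta(r)>0$. By integrality this is equivalent to $\alpha(r),\beta(r)\ge2^{-N}$. Hence Prop.~\ref{prop:recursion} decides whether a separating root exists.

Suppose that one does. For a separating root, the positive integers $r\cdot x$ and $-r\cdot y$ have product at most $\frac12x\cdot y$ by \eqref{eq:root}. So the separating roots have bounded norm and are finite in number, and $2^{-N}<\tau<2^N$. We have $\tau<2^j$ if and only if some root separates $x$ from $x+2^jy$. By bisection, $O(\log N)$ such tests find the integer $j$ with $2^{j-1}\le\tau<2^j$.

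Choose $\lambda\in2^{\Z}$ with $1\le\lambda^22^j(x\cdot y)<4$, and put $(\alpha',\beta')=(\lambda\alpha,\lambda^{-1}\beta)$. A root attaining $\tau$ satisfies $\frac12\le\alpha'(r)/\beta'(r)\le4$. By \eqref{eq:root} its norm for the new pair is at most $2$. It therefore lies in one of the progressions given by Lemma~\ref{lem:local} for $K=2$. In a progression $r+\Z u$ with $u\ne0$, the separating roots correspond to a finite interval of integers. On this interval the quotient to be minimized is a fractional linear function without pole, hence monotone. It remains to compare the end points of these intervals and the separating roots among the one-element progressions.
\end{proof}

\section{Weakly submaximal curves and roots on abelian surfaces}\label{sec:curves}

Let $E\subset X$ be the exceptional curve. We identify classes on $A$ with their pullbacks and take $\Lambda=\NS(X)=\NS(A)\oplus\Z E$, which has rank $\rho+1\le5$. The cone $\cC$ is the one containing the ample classes. A class is called effective if it is the numerical class of an effective divisor. A \emph{negative curve} is an irreducible curve $\Gamma\subset X$ with $\Gamma^2<0$. Each positive multiple of a negative curve is the only effective divisor in its numerical class.

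A root has the form $r=P-mE$ with $P^2=m^2-1$. As $\NS(A)$ is even, $m$ is odd. So $P^2\ge0$, and $P$ or $-P$ is nef. We call $r$ \emph{positive} if $r=E$, or if $P$ is nef and non-zero. Exactly one of $\pm r$ is positive. We put
\[
\nu(r)=\begin{cases}2&\text{if } P\in2\NS(A)\setminus\{0\},\\ 1&\text{otherwise.}\end{cases}
\]

\subsection{Symmetric divisors}

We use the following facts from \cite[Sect.~4.6, 4.7]{BL}. The alternating form of $P\in\NS(A)$ reduces modulo $2$ to a form $e_P$ on $A[2]\cong\mathbb F_2^4$, which vanishes if and only if $P\in2\NS(A)$. The symmetric line bundles of class $P$ differ by $2$-torsion bundles, and they correspond bijectively to the quadratic forms $\psi:A[2]\to\mathbb F_2$ with polar form $e_P$. The divisor $C$ of an even or odd section of such a bundle satisfies
\begin{equation}\label{eq:parity}
\mult_pC\equiv\mult_0C+\psi(p)\pmod2\qquad\text{for all } p\in A[2].
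\end{equation}
If $P$ is ample, the spaces of even and odd sections have dimensions
\begin{equation}\label{eq:dim}
h^\pm=\frac{P^2}4\pm\frac18\sum_{p\in A[2]}(-1)^{\psi(p)} .
\end{equation}
(This is also the holomorphic Lefschetz formula for $-1_A$.) Part (i) of the next lemma is the construction of \cite{BSz}.

\begin{lemma}\label{lem:effective}
Let $P\in\NS(A)$ be ample and let $m$ be a positive integer.
\begin{itemize}
\item[(i)] If $P^2=m^2-1$, then $2(P-mE)$ is effective.
\item[(ii)] If $P^2=m^2-1$ and $P\notin2\NS(A)$, then $P-mE$ is effective.
\item[(iii)] If $P^2=m^2$ and $P\notin2\NS(A)$, then $P-mE$ is the class of three effective divisors $D_1,D_2,D_3$, no two of them linearly equivalent, with $2D_1\sim2D_2\sim2D_3$.
\end{itemize}
\end{lemma}

\begin{proof}
For a section with the same parity as $\mu$, vanishing to order at least $\mu$ at $0$ imposes at most $\lfloor\mu^2/4\rfloor$ conditions. This is the number of monomials in two variables of that parity and of degree less than $\mu$. For (i), take the class $2P$ and $\psi=0$. Then $h^+=P^2+2=m^2+1$, while $\mu=2m$ imposes at most $m^2$ conditions.

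In (ii) and (iii) the Pfaffian $P^2/2$ is even and $e_P\ne0$, so $e_P$ has rank two. Four of the forms $\psi$ vanish on its radical. The sum in \eqref{eq:dim} is $-8$ for one of them and $8$ for the other three. So the first has $h^-=P^2/4+1$, and the other three have $h^+=P^2/4+1$. Now $P^2/4=\lfloor m^2/4\rfloor$, and $m$ is odd in (ii) and even in (iii).
\end{proof}

\subsection{Negative curves}

The next proposition contains Thm.~\ref{thm:curves}(i), since the strict transform of a submaximal curve is negative by the Hodge index theorem. The argument with the Kummer surface comes from \cite{Bauer}, \cite{BGS} and \cite[Prop.~1.3]{BS}. What we add is the decision between the two cases.

\begin{proposition}\label{prop:negative}
\begin{itemize}
\item[(i)] For every positive root $r$, the class $\nu(r)r$ is effective.
\item[(ii)] Every negative curve on $X$ has class $\nu(r)r$ for a positive root $r$.
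\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $r=P-mE\ne E$. Adding multiples of $E$ reduces the case $m<0$ to the case $m>0$. If $m>1$, then $P$ is ample and Lemma~\ref{lem:effective} applies. If $m=1$, then $P$ is a non-zero nef class of square zero. It is therefore a positive multiple of the class of an elliptic curve \cite[Prop.~2.3]{Kani}, which we may take through $0$.

(ii) Let $\Gamma\ne E$ be a negative curve, the strict transform of $C\subset A$, and put $m_p=\mult_pC$. The involution $-1_A$ acts trivially on $\NS(X)$, so it preserves $\Gamma$. Hence the strict transform of $C$ on the blow-up of $A[2]$ is the pullback of an irreducible curve on the Kummer K3 surface. That curve has negative square, hence square $-2$. This gives $C^2-\sum_{p\in A[2]}m_p^2=-4$, that is,
\[
0>\Gamma^2=-4+\sum_{p\in A[2]\setminus\{0\}}m_p^2 .
\]
So at most three of the $m_p$ with $p\ne0$ are non-zero, and those equal $1$.

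By \eqref{eq:parity}, the function $p\mapsto m_p\bmod2$ is a polynomial of degree at most two on $\mathbb F_2^4$. It takes the value $1$ at most four times. A non-zero function of degree at most two takes this value at least four times, and at least eight times if its degree is at most one. If our function is non-zero, it follows that $\Gamma^2=-1$ and $e_C\ne0$. Then the class of $\Gamma$ is a root with $\nu=1$.

If the function is zero, then $\Gamma^2=-4$, $m_0$ is even and $e_C=0$. So $\Gamma\equiv2r$ for a positive root $r$. The class $r$ is not effective, because otherwise $\Gamma$ would be twice a divisor. By (i) we get $\nu(r)=2$.
\end{proof}

We call a root \emph{simple} if it belongs to a negative curve as in (ii). Distinct simple roots have non-negative product. All other irreducible curves have their class in $\cC$. Hence a class in $\cC$ is nef if and only if it is non-negative on all simple roots, or equivalently on all positive roots. Since $\eps(L)$ is the largest $t$ for which $L-tE$ is nef, we get for ample $L$
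\begin{equation}\label{eq:formula}
\eps(L)=\inf\Big(\big\{\sqrt{L^2}\big\}\cup\Big\{\frac{L\cdot P}m\ \Big|\ P-mE \text{ a positive root},\ m>0\Big\}\Big).
\end{equation}
This restates the description by Pell bounds and elliptic curves in \cite[Sect.~2]{Schmidt}. If $L^2$ is not a square, the fundamental solution of the Pell equation gives the root $kL-\ell E$, and so
\begin{equation}\label{eq:pell}
\eps(L)^2\le(1-\ell^{-2})L^2<L^2 .
\end{equation}

\begin{lemma}\label{lem:simple}
Let $z$ be a nef class on $X$ and $r$ a positive root with $r\cdot z=0$. Then there is a simple root $r_1$ with $r_1\cdot z=0$ and $(r-r_1)^2\ge0$. If $z^2>0$, then $r$ is simple.
\end{lemma}

\begin{proof}
An effective divisor of class $2r$ has negative square, so it has a component $\Gamma$ with $r\cdot\Gamma<0$. This is a negative curve orthogonal to $z$. Its root $r_1$ satisfies $r\cdot r_1\le-1$, so $(r-r_1)^2\ge0$. If $z^2>0$, the Hodge index theorem gives $r=r_1$.
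\end{proof}

\subsection{Seshadri curves in the maximal case}

Let $L$ be ample and primitive with $\eps(L)=\sqrt{L^2}=s$. By \eqref{eq:pell} the number $s$ is an integer, and it is even. The class $F=L-sE$ is nef, primitive and isotropic. The following is the precise form of Thm.~\ref{thm:curves}(ii).

\begin{proposition}\label{prop:maximal}
There is a fibration $X\to\mathbb P^1$ with connected fibres of class $2F$, exactly three of which are twice a divisor. The Seshadri curves of $L$ are the images of the components of its fibres. They are:
\begin{itemize}
\item[(a)] one curve of class $\nu(r)P$ and multiplicity $\nu(r)m$ for each root $r=P-mE$ with $r\cdot F=0$ and $0<m<s$;
\item[(b)] $3-t$ curves of class $L$ and multiplicity $s$, where $t$ is the number of pairs $\{r,F-r\}$ of roots in (a) with $\nu(r)=\nu(F-r)=1$;
\item[(c)] the images of the reduced irreducible fibres, which have class $2L$ and multiplicity $2s$.
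\end{itemize}
\end{proposition}

\begin{proof}
Take $D_1,D_2,D_3\equiv F$ from Lemma~\ref{lem:effective}(iii). The moving part of $|2D_1|$ is non-zero, nef and orthogonal to $F$. By the Hodge index theorem it is proportional to $F$, so it has square zero and no base points. Its Stein factorization is a fibration with connected fibres of class $cF$. As $F$ is primitive, $c\in\{1,2\}$. Since $E\cdot F>0$, the curve $E$ dominates the base, which is therefore $\mathbb P^1$. The Seshadri curves correspond to the irreducible curves orthogonal to $F$, and these are the components of fibres.

We use Zariski's lemma \cite[III.8.2]{BHPV}: a divisor supported on a fibre has non-positive square, and square zero only if it is a rational multiple of the fibre. Together with the primitivity of $F$, it shows that $cD$ is a fibre for every effective $D\equiv F$. The $D_i$ are not linearly equivalent, so $c=2$ and the $2D_i$ are three double fibres. Suppose there were a fourth. The double cover of $\mathbb P^1$ branched at the four points is an elliptic curve, and its normalized pullback to $X$ is \'etale over $X$. The rational curve $E$ would lift and dominate the elliptic curve, which is impossible.

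Now consider a reducible fibre. Its components are negative curves. Choose two of them, $\Gamma$ and $\Gamma'$, that meet, and let $r,r'$ be their roots. Then $(r+r')^2\ge0$ and $(r+r')\cdot F=0$, so $r+r'=jF$ with $j\ge1$. By Zariski's lemma there are no further components, and $j\le2$ because the fibre has class $2F$.

If $j=2$, then $r-F=\frac12(r-r')$ is a root. After interchanging $r$ and $r'$ if necessary, $r-r'$ is effective. Then $2\Gamma$ is numerically equivalent to an effective divisor containing $\Gamma'$, a contradiction. So $r+r'=F$, both roots are as in (a), and the fibre is
\[
\frac2{\nu(r)}\,\Gamma+\frac2{\nu(r')}\,\Gamma' .
\]
It is a double fibre if and only if $\nu(r)=\nu(r')=1$.

Conversely, let $r$ be as in (a). It is positive, since $L\cdot P=ms>0$. Lemma~\ref{lem:simple} gives the root $r_1$ of a fibre component with $(r-r_1)^2\ge0$, so $r-r_1\in\Z F$. For both roots the coefficient of $-E$ lies strictly between $0$ and $s$, hence $r=r_1$. This accounts for (a). The remaining $3-t$ double fibres give (b), and all other fibres give (c).
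\end{proof}

\section{Fast computation of Seshadri constants on abelian surfaces}\label{sec:algo}

\subsection{Zariski decomposition on the blow-up}

Let $L$ be ample on $A$. Then $\eps(L)\ge1$, by \eqref{eq:formula} and the Hodge index theorem. So $H=2L-E$ is ample on $X$, and a root is positive if and only if $H\cdot r>0$.

Let $D\in\NS(X)$ be pseudoeffective. The support of the negative part of its Zariski decomposition is negative definite. The corresponding simple roots are therefore pairwise orthogonal (compare \cite[Sect.~1]{BS}), and there are at most $\rho$ of them. Hence the decomposition reads
\begin{equation}\label{eq:zariski}
D=Z+\sum_{r\text{ simple},\ D\cdot r<0}(-D\cdot r)\,r,\qquad Z \text{ nef}.
\end{equation}
Intersecting with $H$ shows that $-D\cdot r\le H\cdot D$ for each root in the sum.

\begin{lemma}\label{lem:step}
Let the input be as in Thm.~\ref{thm:zariski}. With $\tO(n)$ bit operations one can either find a simple root $r$ of size $O(n)$ with $D\cdot r<0$, or establish that $D$ is nef, or establish that $D$ is not pseudoeffective.
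\end{lemma}

\begin{proof}
We may assume $H\cdot D>0$, since otherwise $D$ is zero or not pseudoeffective. If $D^2\ge0$, put $y=D$. If $D^2<0$, the concave function $g(t)=(H+tD)^2$ has a unique positive zero $t_0$. Computing $t_0$ from below to $O(n)$ binary digits gives a rational $t>0$ with $0<g(t)<(H\cdot D)^{-2}$, and we put $y=H+tD$. In both cases $y\in\cC$. Apply Thm.~\ref{thm:ray} to $H$ and $y$.

If it returns a root $r$, then $r$ is positive and $D\cdot r<0$. The class $z=H+\tau y$ has positive square and is non-negative on all positive roots, so it is nef. As $r\cdot z=0$, the root $r$ is simple by Lemma~\ref{lem:simple}.

Suppose that no root separates $H$ from $y$. If $D^2\ge0$, then $D$ is nef. If $D^2<0$, we claim that $D$ is not pseudoeffective. Otherwise $H+t_0D$ is big and has square zero, so it is not nef. Some simple root $r$ then has $D\cdot r<0$ and $t_1:=(H\cdot r)/(-D\cdot r)<t_0$. The number $(D\cdot r)^2g(t_1)$ is a positive integer, and $-D\cdot r\le H\cdot D$. Hence $g(t_1)\ge(H\cdot D)^{-2}$. Since also $g(0)\ge1$, concavity gives $t>t_1$. So $r$ separates $H$ from $y$, a contradiction.
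\end{proof}

For the Seshadri constant itself we use the following observation.

\begin{lemma}\label{lem:threshold}
Let $L$ be ample and let $t_N=2^{-N}\lfloor2^N\sqrt{L^2}\rfloor$. With $\tO(n+N)$ bit operations one can decide whether $\eps(L)<t_N$ and, if so, find a positive root $P-mE$ with $\eps(L)=L\cdot P/m$.
\end{lemma}

\begin{proof}
Apply Thm.~\ref{thm:ray} to $x=L$ and $y=L-t_NE$. The separating roots are the positive roots with $m>0$ and $\varphi:=L\cdot P/m<t_N$. The quotient minimized in that theorem is $\varphi/(t_N-\varphi)$, which increases with $\varphi$. Now use \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:zariski}]
Apply Lemma~\ref{lem:step}. If it returns $r$, replace $D$ by $D'=D+(D\cdot r)r$ and repeat. If $D'$ is pseudoeffective, so is $D$. If $D$ is pseudoeffective, then so is $D'$, and its Zariski decomposition is \eqref{eq:zariski} with one summand removed. Thus $D$ is pseudoeffective if and only if a nef class is reached after at most $\rho\le4$ replacements. In that case we have found \eqref{eq:zariski}. Sizes grow by a bounded factor in each round, so the total cost is $\tO(n)$.

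For rational $t\ge0$ we have $\eps(L)\ge t$ if and only if $L-tE$ is nef. Finally, Lemma~\ref{lem:threshold} computes $\min(\eps(L),t_N)$, which has the same binary expansion as $\eps(L)$ up to the $N$-th place after the point.
\end{proof}

\subsection{The Seshadri constant and its curves}

\begin{proof}[Algorithm for Thm.~\ref{thm:main}]
If $L^2=0$, then $\eps(L)=0$. The only weakly submaximal curve is the elliptic curve through $0$ whose class is the primitive part of $L$. So assume that $L$ is ample.

\emph{The constant.} If $L^2$ is a square, then $t_N=\sqrt{L^2}$ and one application of Lemma~\ref{lem:threshold} computes $\eps(L)$. Otherwise apply that lemma for $N=n,2n,4n,\dots$ until it returns a root. This happens eventually, by \eqref{eq:pell}. Whenever $\eps(L)<\sqrt{L^2}$, its denominator $q$ satisfies
\begin{equation}\label{eq:gap}
L^2-\eps(L)^2\ge\frac1{q^2},\qquad\text{hence}\qquad\sqrt{L^2}-\eps(L)\ge\frac1{2q^2\sqrt{L^2}} .
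\end{equation}
So the loop ends with $N=O(n+h)$, and its total cost is $\tO(n+h)$.

\emph{The curves, if $\eps(L)<\sqrt{L^2}$.} Write $\eps=\eps(L)$ and let $r=P-mE$ be the root just found. Compute a rational $t>0$ of size $O(n+h)$ with
\[
0<t^2-L^2\le\frac1{4q^4L^2},
\]
and put $D=L-tE$. We claim that $D$ is pseudoeffective. Let $a=-D\cdot r=m(t-\eps)>0$. By \eqref{eq:gap},
\[
(D-ar)^2=L^2-t^2+a^2>0\qquad\text{and}\qquad(D-ar)\cdot(L-\eps E)=L^2-t\eps>0 .
\]
So $D-ar\in\cC$, which proves the claim.

The strict transform of a weakly submaximal curve has negative intersection with $D$. It therefore occurs in the negative part of $D$, which Thm.~\ref{thm:zariski} computes with $\tO(n+h)$ bit operations. Note that $E$ does not occur, since $D\cdot E>0$. Among the roots $r'=P'-m'E$ of the negative part we keep those with $(L\cdot P')^2\le m'^2L^2$. By Prop.~\ref{prop:negative}, each of them gives exactly one curve, of class $\nu(r')P'$ and multiplicity $\nu(r')m'$.

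\emph{The curves, if $\eps(L)=\sqrt{L^2}$.} The weakly submaximal curves are now the Seshadri curves, and we may replace $L$ by its primitive part. By Prop.~\ref{prop:maximal} it is enough to list the roots in part (a) of that proposition. Since $m$ is odd and $s$ is even, they correspond bijectively to the vectors of square $-1$ in the negative definite lattice $F^\perp/\Z F$. A basis of this lattice is found with a bounded number of extended gcd computations. In a reduced basis for the integral form $-v^2$, the required vectors have coefficients at most $\kappa$ in absolute value, by \eqref{eq:reduced}. This step costs $\tO(n)$.

\emph{The worst case.} If $\eps(L)=\sqrt{L^2}$, then $q=1$. Otherwise $\eps(L)=L\cdot P/m$ and $q\le m$. If $L^2$ is a square, the root was found with $N=n$, so $h=O(n)$. If it is not, the Hodge index theorem gives $\eps(L)^2\ge(1-m^{-2})L^2$, and so $m\le\ell$ by \eqref{eq:pell}. The classical bound $\log\ell=O(\sqrt{L^2}\log L^2)$ (see \cite{Lenstra}) completes the proof.
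\end{proof}

\section{Size of Seshadri constants on abelian surfaces}\label{sec:size}

The two examples below prove Prop.~\ref{prop:size}. Let $e_i,f_i$ be standard bases of three hyperbolic planes $U$. We use that every primitive sublattice of $U^3$ of signature $(1,\rho-1)$ is the N\'eron--Severi lattice of an abelian surface \cite[Cor.~1.9]{Morrison}.

\begin{example}[Varying surfaces]
For $j\ge1$, let $\NS(A)$ be spanned by the first $\rho$ of the vectors
\[
L=e_1+4^jf_1,\qquad e_2-f_2,\qquad e_3-f_3,\qquad e_1-4^jf_1+e_2 ,
\]
with the sign of the identification chosen so that $L$ is ample. This sublattice is primitive, as one sees from the coordinates of $e_1,e_2,f_2,f_3$. It is the orthogonal sum of $\Z L$ and a negative definite lattice, and $L^2=2\cdot4^j$.

Write a root as $kL+P'-mE$ with $P'\cdot L=0$, so that $m^2-k^2L^2=1+P'^2$. If it contributes a value less than $\sqrt{L^2}$ to \eqref{eq:formula}, the left side is positive, and so $P'=0$. As in Picard number one \cite{Bauer}, it follows that $\eps(L)=kL^2/\ell$ for the fundamental solution $(\ell,k)$. This fraction is in lowest terms.

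Write $(3+2\sqrt2)^i=x_i+y_i\sqrt2$. Then $x_i$ is odd, $y_i\equiv2\pmod4$ for odd $i$, and $y_{2i}=2x_iy_i$. So the least $i\ge1$ with $2^j\mid y_i$ is $i=2^{j-1}$, and $\ell=x_{2^{j-1}}$. Hence $h$ has the order of magnitude $2^j$, which is that of $\sqrt{L^2}$, while $n=O(j)$.
\end{example}

The second example uses a continued fraction whose partial quotients form geometric progressions. Expansions of this type go back to Shanks.

\begin{example}[A fixed surface]
Let $\NS(A)$ have a basis of nef classes $N_1,N_2$ with $N_1^2=N_2^2=0$ and $N_1\cdot N_2=18$. (Take $e_1$ and $18f_1+e_2$ in $U^3$.) For odd $j\ge3$ put $G=3^j$ and
\[
L=(G+4)N_1+(G+1)N_2 .
\]
We claim that the denominator $q$ of $\eps(L)$ satisfies
\begin{equation}\label{eq:large}
2q^2L^2\ge3^{j(j-1)} .
\end{equation}
Since $n$ and $\log L^2$ have the order of magnitude $j$, this gives Prop.~\ref{prop:size}(ii).

We have $\sqrt{L^2}=6\delta$, where
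\[
\delta^2=(G+1)(G+4)=(G+2)^2+G=(G-2)^2+9G .
\]
As $G+2<\delta<G+3$, the number $L^2$ is not a square. Put $\xi=\sqrt{(G+4)/(G+1)}$ and
\[
\theta_i=\frac{\delta+G-2}{3^i},\qquad\theta_i'=\frac{\delta+G+2}{3^{j-i}} .
\]
These numbers exceed $1$ for $1\le i\le j$, and the formulas for $\delta^2$ give
\[
\xi=1+\frac1{1+\theta_1},\qquad\theta_i=2\cdot3^{j-i}+\frac1{\theta_i'},\qquad\theta_i'=2\cdot3^i+\frac1{\theta_{i+2}} .
\]
Hence the continued fraction of $\xi$ begins as follows, with $j-1$ partial quotients displayed after the semicolon:
\[
\xi=[1;\ 2\cdot3^{j-1}+1,\ 2\cdot3,\ 2\cdot3^{j-3},\ 2\cdot3^3,\ \dots,\ 2\cdot3^2,\ 2\cdot3^{j-2},\ \dots].
\]
Let $x_i/y_i$, for $0\le i\le j-1$, be the corresponding convergents, and put $w_i=(x_i,y_i)$. Modulo $3$ the vectors $w_i$ alternate between $(1,1)$ and $(2,1)$. Multiplying the partial quotients in pairs gives $y_{j-1}\ge3^{j(j-1)/2}$. Since $j-1$ is even, the convergent $\zeta=x_{j-1}/y_{j-1}$ satisfies
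\[
0<\xi-\zeta<3^{-j(j-1)} .
\]

Now let $P-mE$ be a positive root with $m>0$ and $P=uN_1+vN_2$. Then $u,v\ge0$ and $m^2=36uv+1$. So the form
\[
f(x,y)=3vx^2-mxy+3uy^2
\]
has discriminant $1$. We show that $f(w_i)>0$ for $0\le i\le j-1$. First, $f(w_i)\equiv-mx_iy_i\not\equiv0\pmod3$. Next, $w_i,w_{i+1}$ is a basis of $\Z^2$, so $4f(w_i)f(w_{i+1})=b^2-1\ge0$ for some odd integer $b$. Hence all the $f(w_i)$ have the same sign. Finally, $u\ne v$, since otherwise $m^2-36u^2=1$ would force $P=0$. So $9(u+v)^2-m^2=9(u-v)^2-1>0$, which means $f(w_0)>0$.

In particular $m<3v\zeta+3u/\zeta$, and therefore
\[
\frac{L\cdot P}{\sqrt{L^2}}=3v\xi+\frac{3u}\xi\ge\frac\zeta\xi\Big(3v\zeta+\frac{3u}\zeta\Big)>\big(1-3^{-j(j-1)}\big)\,m .
\]
By \eqref{eq:formula} we get $\eps(L)\ge(1-3^{-j(j-1)})\sqrt{L^2}$. On the other hand $\eps(L)<\sqrt{L^2}$ by \eqref{eq:pell}. So \eqref{eq:gap} gives $q^{-2}\le L^2-\eps(L)^2\le2\cdot3^{-j(j-1)}L^2$, which is \eqref{eq:large}.
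\end{example}

\begin{thebibliography}{99}\footnotesize

\bibitem{Allcock} D. Allcock, An alternative to Vinberg's algorithm, arXiv:2110.03784.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{Bauer} Th. Bauer, Seshadri constants on algebraic surfaces, Math. Ann. 313 (1999), 547--583.

\bibitem{BGS} Th. Bauer, F. F. Grimm, M. Schmidt, On the integrality of Seshadri constants of abelian surfaces, arXiv:1805.05413.

\bibitem{BS} Th. Bauer, M. Schmidt, Seshadri constants on principally polarized abelian surfaces with real multiplication, arXiv:2008.09216.

\bibitem{BSz} Th. Bauer, T. Szemberg, Appendix to: Th. Bauer, Seshadri constants and periods of polarized abelian varieties, Math. Ann. 312 (1998), 607--623.

\bibitem{BL} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem{BZ} R. P. Brent, P. Zimmermann, \emph{Modern computer arithmetic}, Cambridge University Press, 2010.

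\bibitem{ER} F. Eisenbrand, G. Rote, Fast reduction of ternary quadratic forms, in: Cryptography and Lattices (CaLC 2001), Lecture Notes in Comput. Sci. 2146, Springer, 2001, 32--44.

\bibitem{Kani} E. Kani, Elliptic curves on abelian surfaces, Manuscripta Math. 84 (1994), 199--223.

\bibitem{Lagarias} J. C. Lagarias, Geodesic multidimensional continued fractions, Proc. London Math. Soc. 69 (1994), 464--488.

\bibitem{Lenstra} H. W. Lenstra, Jr., Solving the Pell equation, Notices Amer. Math. Soc. 49 (2002), 182--192.

\bibitem{Morrison} D. R. Morrison, On K3 surfaces with large Picard number, Invent. Math. 75 (1984), 105--121.

\bibitem{Schmidt} M. Schmidt, Seshadri constants on abelian surfaces, arXiv:2204.06444.

\bibitem{Schoenhage} A. Sch\"onhage, Schnelle Berechnung von Kettenbruchentwicklungen, Acta Inform. 1 (1971), 139--144.

\bibitem{Shimada} I. Shimada, Projective models of the supersingular K3 surface with Artin invariant 1 in characteristic 5, J. Algebra 403 (2014), 273--299.

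\end{thebibliography}

\end{document}
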